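\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\setlist{nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\textbf{Remark}}

\DeclareMathOperator{\Var}{Var}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}

\title{Degree Power Sums at Every Level in Families\\ with Bounded Matching Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $\cF\subseteq\binom{[n]}k$, let $\ell_{r,p}(\cF)$ be the sum of the
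$p$-th powers of the degrees of all $r$-subsets of $[n]$. Cao, Lu and
Zhang conjectured that if $n\geq(2s+1)k-s$, then among families with no
$s+1$ pairwise disjoint members, the family of all $k$-sets meeting a
fixed $s$-set is the unique maximizer of $\ell_{r,p}$, for every
$1\leq r\leq k-1$ and every real $p\geq1$. We give three results.
First, the conjecture holds for all $k,s,r$ and every real $p\geq2$.
Second, for $1<p<2$ it holds whenever $s\geq19$, and it holds for every
$s$ once the threshold is raised by $k-1$. Third, if
$n\geq(4s+1)k-3s$, then the same family maximizes the sum of every
nondecreasing convex function of the $r$-degrees, at all levels $r$
simultaneously. This last range is best possible up to a constant
factor.
\end{abstract}

\section{Introduction}

Let $[n]=\{1,\ldots,n\}$ and $(x)_+=\max\{x,0\}$. For
$\cF\subseteq\binom{[n]}k$ and $R\subseteq[n]$, the \emph{degree}
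$d_{\cF}(R)$ is the number of members of $\cF$ containing $R$. For
$1\leq r\leq k-1$ and real $p\geq1$, put
\[
  \ell_{r,p}(\cF):=\sum_{R\in\binom{[n]}r}d_{\cF}(R)^p.
\]
The \emph{matching number} $\nu(\cF)$ is the largest number of pairwise
disjoint members of $\cF$. For an $s$-set $S$, the family
\[
  \cB_S:=\left\{F\in\binom{[n]}k:F\cap S\neq\emptyset\right\}
\]
has matching number at most $s$. An $r$-set has degree $D$ in $\cB_S$
if it meets $S$, and degree $L$ otherwise, where
\[
  D:=\binom{n-r}{k-r},\qquad
  L:=\binom{n-r}{k-r}-\binom{n-s-r}{k-r}.
\]

Since $\ell_{r,1}(\cF)=\binom kr|\cF|$, maximizing $\ell_{r,1}$ subject
to $\nu(\cF)\leq s$ is the matching problem of Erd\H{o}s \cite{Erdos}.
Frankl \cite{Frankl} proved that $\cB_S$ is the unique solution for all
$k$ and $s$ when $n\geq(2s+1)k-s$. For large $s$, wider ranges were
obtained by Frankl and Kupavskii \cite{FK} and by Cao, Liu and Zhang
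\cite{CaoLiuZhang}. Chi, Sun and Wang \cite{CSW} settled the problem
for all $n$ when $s$ is large in terms of $k$.

Extremal problems for norms of degree vectors were introduced by
Balogh, Clemen and Lidick\'y \cite{BCL}; see \cite{ChenEtAl,ZhaoWang}
for general levels and exponents. For bounded matching number, most of
the work concerns the codegree level $r=k-1$. Brooks and Linz
\cite{BrooksLinz} treated $p=2$ for large $n$, and Wang and Peng
\cite{WangPeng} gave a threshold of order $sk^3$ for a related counting
problem. Integer exponents and large $n$ were treated by Zhang, Cao and
Lu \cite{ZCL} and by Zhou and Yuan (see the account in \cite{CLZ}).
Cao, Lu and Zhang \cite[Theorem~1.5]{CLZ} then reached Frankl's range
for $r=k-1$ and all real $p\geq1$. They also settled the case $s=1$,
$p\geq2$ at every level, and proposed the following.

\begin{conjecture}[{\cite[Conjecture~6.2]{CLZ}}]\label{conj:clz}
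Let $k\geq2$, $s\geq1$, $1\leq r\leq k-1$, $p\geq1$ and
$n\geq(2s+1)k-s$. Every $\cF\subseteq\binom{[n]}k$ with
$\nu(\cF)\leq s$ satisfies
\begin{equation}\label{eq:main}
  \ell_{r,p}(\cF)\leq\ell_{r,p}(\cB_S)
  =\left(\binom nr-\binom{n-s}r\right)D^p+\binom{n-s}rL^p,
\end{equation}
with equality only if $\cF=\cB_S$ for some $s$-set $S$.
\end{conjecture}

Our first theorem proves this for all $p\geq2$, with no restriction on
the other parameters.

\begin{theorem}\label{thm:large-p}
Let $k\geq2$, $s\geq1$, $1\leq r\leq k-1$ and $n\geq(2s+1)k-s$, and let
$p\geq2$ be real. If $\cF\subseteq\binom{[n]}k$ and $\nu(\cF)\leq s$,
then \eqref{eq:main} holds, with equality only if $\cF=\cB_S$ for some
$s$-set $S$.
\end{theorem}

Exponents below $2$ need a different argument, because $x^p$ then has no
quadratic majorant on $[0,D]$ that is exact at both $L$ and $D$.

\begin{theorem}\label{thm:small-p}
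Let $k\geq2$, $s\geq1$, $1\leq r\leq k-1$ and $1<p<2$. Suppose that one
of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
  \item $s\geq19$ and $n\geq(2s+1)k-s$;
  \item $n\geq(2s+2)k-s-1$.
\end{enumerate}
If $\cF\subseteq\binom{[n]}k$ and $\nu(\cF)\leq s$, then
\eqref{eq:main} holds, with equality only if $\cF=\cB_S$ for some
$s$-set $S$.
\end{theorem}

\begin{remark}\label{rem:gap}
These theorems fall just short of the whole of
Conjecture~\ref{conj:clz}. Together with \cite{Frankl,CLZ}, they leave
only the cases in which $1<p<2$, $s\leq18$, $r\leq k-2$, and $n$ is one
of the $k-1$ smallest admissible values. We do not settle these cases.
\end{remark}

Our third theorem shows that, in a range at most twice as demanding,
the choice of the convex function is irrelevant. Equivalently, the
$r$-degree sequence of $\cB_S$ weakly majorizes that of every competitor.

\begin{theorem}\label{thm:convex}
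Let $k\geq2$, $s\geq1$ and $1\leq r\leq k-1$, and suppose that
\[
  n\geq Q(k-1)+s+1,\qquad
  Q:=2s+1+\left\lceil\frac{2s(k-r)}{k-1}\right\rceil.
\]
If $\cF\subseteq\binom{[n]}k$ and $\nu(\cF)\leq s$, then for every
nondecreasing convex function $\varphi:[0,D]\to\mathbb R$,
\begin{equation}\label{eq:convex}
  \sum_{R\in\binom{[n]}r}\varphi\bigl(d_{\cF}(R)\bigr)
  \leq\sum_{R\in\binom{[n]}r}\varphi\bigl(d_{\cB_S}(R)\bigr).
\end{equation}
In particular, \eqref{eq:convex} holds at every level when
$n\geq(4s+1)k-3s$.
\end{theorem}

\begin{remark}\label{rem:sharp}
Let $n\geq(s+1)k$, $r=1$ and $\varphi(x)=(x-L)_+$. The family of all
$k$-sets with at least two points in $[2s+1]$ has matching number at
most $s$. Counting only the vertices of $[2s+1]$, we see that it can
satisfy \eqref{eq:convex} only if
\[
  (2s+1)\binom{n-2s-1}{k-1}\geq(s+1)\binom{n-s-1}{k-1}.
\]
This forces $n>s(k-1)/\ln2$, so the order $sk$ in
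Theorem~\ref{thm:convex} is correct. When $k=2$ or $s=1$, the displayed
inequality is equivalent to $n\geq(2s+1)k-s$.
\end{remark}

All three proofs start from Frankl's decomposition of a shifted family
along $[s+1]$ \cite{Frankl}, as does the codegree theorem of \cite{CLZ}.
Frankl's argument shows that the members of $\cF\setminus\cB_S$ are no
more numerous than those of $\cB_S\setminus\cF$. For $r<k-1$ this is not
enough, since the extra sets may be concentrated on $r$-sets of large
degree. We overcome this in three ways.

For $p\geq2$, we bound separately the variance of the degrees of the
$r$-sets that avoid $[s+1]$ and of those that meet it once. The second
bound has a surplus that pays for the deficit in the first. For
$1<p<2$, we replace variance by the $\Phi$-entropy of Lata\l{}a and
Oleszkiewicz \cite{LO} and Chafa\"{\i} \cite{Chafai}. We also improve
Frankl's count by a constant factor, by applying his theorem outside
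one random block. The number of blocks of a random matching that lie
in a given family was studied earlier, by other means, in \cite{FK}.
For general convex functions, we construct a random matching whose
blocks all follow a prescribed nonuniform distribution.

Section~\ref{sec:tools} collects the common tools.
Sections~\ref{sec:large}, \ref{sec:small} and \ref{sec:convex} prove
Theorems~\ref{thm:large-p}, \ref{thm:small-p} and \ref{thm:convex},
respectively. Section~\ref{sec:further} states the remaining problems.

\section{Inequalities for degree sequences}\label{sec:tools}

\subsection{Combinatorial bounds}

We use two known results. The \emph{shadow} $\partial\cH$ of a
$k$-uniform family $\cH$ consists of the $(k-1)$-subsets of its members.

\begin{theorem}[Frankl \cite{Frankl}; see also {\cite[Theorem~5.1]{CLZ}}]
\label{thm:frankl}
Let $k,s\geq1$ and $n\geq(2s+1)k-s$. If $\cF\subseteq\binom{[n]}k$ and
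$\nu(\cF)\leq s$, then $|\cF|\leq\binom nk-\binom{n-s}k$, with equality
only for the families $\cB_S$.
\end{theorem}

\begin{lemma}[Frankl \cite{Frankl}; proved in this form in
{\cite[Lemma~5.3]{CLZ}}]\label{lem:shadow}
If $\cH$ is $k$-uniform, $k\geq2$, $s\geq1$ and
$\nu(\partial\cH)\leq s$, then
$k|\cH|\leq\bigl((k-1)s-1\bigr)|\partial\cH|$.
\end{lemma}

For $i<j$, the $(i,j)$-shift replaces $j$ by $i$ in each member of $\cF$
for which this produces a $k$-set not already in $\cF$. It preserves
the size and does not increase the matching number. Finitely many
shifts lead to a \emph{shifted} family, that is, one fixed by all shifts.

\begin{lemma}\label{lem:shift}
If $\varphi$ is convex, then a shift does not decrease
$\sum_{R\in\binom{[n]}r}\varphi(d_{\cF}(R))$.
\end{lemma}

\begin{proof}
The degree of an $r$-set containing both or neither of $i,j$ does not
change. Fix an $(r-1)$-set $T$ avoiding $i,j$. For $x\in\{i,j\}$, let
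$\mathcal U_x$ consist of the sets $A$ with
$T\subseteq A\subseteq[n]\setminus\{i,j\}$ and $A\cup\{x\}\in\cF$. Put
$c=d_{\cF}(T\cup\{i,j\})$. The shift changes the degrees of
$T\cup\{i\}$ and $T\cup\{j\}$ from $c+|\mathcal U_i|$ and
$c+|\mathcal U_j|$ to $c+|\mathcal U_i\cup\mathcal U_j|$ and
$c+|\mathcal U_i\cap\mathcal U_j|$. Their sum is preserved and their
maximum does not decrease, so convexity applies.
\end{proof}

From now on, $\cF$ is shifted, $\nu(\cF)\leq s$ and $n\geq(2s+1)k-s$.
Write $\cB=\cB_{[s]}$ and
\[
  X:=[s+1],\qquad Y:=[n]\setminus X,\qquad N:=|Y|,\qquad K:=k-1,
\]
so that $N\geq(2s+1)K$. A \emph{block} is a $K$-subset of $Y$. Put
\[
  \cH:=\cF\cap\binom Yk,\qquad
  \cG_i:=\left\{B\in\binom YK:B\cup\{i\}\in\cF\right\}\quad(i\in X),
\]
and
\[
  \cM_i:=\binom YK\setminus\cG_i\quad(i\in[s]),\qquad
  \cG:=\cG_{s+1},\qquad a:=|\cG|\Big/\binom NK.
\]
As $\cF$ is shifted, $\cG_1\supseteq\cdots\supseteq\cG_{s+1}$ and
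$\partial\cH\subseteq\cG$. There are no pairwise disjoint blocks
$B_i\in\cG_i$ $(i\in X)$, and in particular $\nu(\cG)\leq s$. Applying
Theorem~\ref{thm:frankl} to $\cG$ gives
\begin{equation}\label{eq:a}
  a\leq sK/N\leq s/(2s+1).
\end{equation}

\begin{remark}\label{rem:reduction}
To prove Theorems~\ref{thm:large-p} and \ref{thm:small-p}, it suffices
to show that $\ell_{r,p}(\cF)<\ell_{r,p}(\cB)$ whenever $\cF$ is shifted
and $a>0$. Indeed, $a=0$ implies $\cF\subseteq\cB$, so $\cB$ is then the
only shifted maximizer. By Lemma~\ref{lem:shift}, every maximizer shifts
to $\cB$ and hence has size $|\cB|$. Theorem~\ref{thm:frankl} now
identifies it.
\end{remark}

The next lemma is Frankl's application of Hall's theorem, with a more
detailed conclusion.

\begin{lemma}\label{lem:hall}
Let $B_1,\ldots,B_q$ be pairwise disjoint blocks, where $q\geq2s+1$.
Suppose that $Z$ of them lie in $\cG$ and $n_i$ of them lie in $\cM_i$.
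Then $Z\leq s$, we have $n_i\geq q-s$ for $s+1-Z\leq i\leq s$, and
\[
  \sum_{i=1}^sn_i\geq Z(q-Z)\geq(q-s)Z.
\]
\end{lemma}

\begin{proof}
The nested sets $I_i=\{j:B_j\in\cG_i\}$, $i\in X$, have no system of
distinct representatives. By Hall's theorem, $|I_{s+1-h}|\leq h$ for
some $0\leq h\leq s$. Hence $Z\leq h$, and $n_i\geq q-h$ for the $h$
indices $s+1-h\leq i\leq s$. Finally, $t(q-t)$ increases on $[0,s]$.
\end{proof}

Put $P:=D-L=\binom{N-r+1}{k-r}$.

\begin{lemma}\label{lem:degrees}
We have $L\geq s\binom{N-r}{K-r}$. If $i\in X$, $T\in\binom Y{r-1}$ and
$R\in\binom Yr$, then
\begin{align}
  d_{\cF}(T\cup\{i\})&\leq L+d_{\cG_i}(T),\label{eq:deg-one}\\
  d_{\cF}(R)&\leq L+d_{\cH}(R)+d_{\cG}(R)-\sum_{i=1}^sd_{\cM_i}(R).
  \label{eq:deg-zero}
\end{align}
\end{lemma}

\begin{proof}
Of the $D$ sets of size $k$ containing $T\cup\{i\}$, exactly $P$ have no
second point in $X$. This gives \eqref{eq:deg-one}. The $L$ members of
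$\cB$ containing $R$ are the $k$-sets through $R$ with at least two
points in $X$, together with the $s\binom{N-r}{K-r}$ sets $B\cup\{i\}$,
where $R\subseteq B\subseteq Y$ and $i\in[s]$. This gives the bound on
$L$, and comparing these sets with the members of $\cF$ gives
\eqref{eq:deg-zero}.
\end{proof}

\subsection{Analytic inequalities}

For a real function $f$ on $\binom YK$ and $0\leq j\leq K$, let
$f^{(j)}(T)$ be the average of $f$ over the blocks containing the
$j$-set $T\subseteq Y$. Expectations of such functions are taken with
respect to the uniform measure, so $\E f^{(j)}=\E f$.

The first inequality is standard, and it underlies Bey's bound
\cite{Bey}.

\begin{lemma}\label{lem:variance}
We have $\Var f^{(j)}\leq\kappa_j\Var f$, where
$\kappa_j:=\dfrac{j(N-K)}{K(N-j)}$.
\end{lemma}

\begin{proof}
The quadratic form $f\mapsto\E(f^{(j)})^2$ is diagonalized by the
eigenspaces of the Johnson scheme \cite{GM}. Its eigenvalue on the
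$i$-th eigenspace is $0$ for $i>j$, and for $i\leq j$ it is
\[
  \prod_{t=0}^{i-1}\frac{(j-t)(N-K-t)}{(K-t)(N-j-t)}.
\]
Each factor lies in $[0,1]$, and the first equals $\kappa_j$.
\end{proof}

The second is a $\Phi$-entropy analogue of the first. It rests on the
convexity property used in \cite{LO,Chafai}; for ordinary entropy,
compare \cite{CGM}.

\begin{lemma}\label{lem:entropy}
If $1<p\leq2$ and $f\geq0$, then
\[
  \E\bigl(f^{(r)}\bigr)^p\leq
  \Bigl(1-\frac rK\Bigr)(\E f)^p+\frac rK\,\E f^p.
\]
\end{lemma}

\begin{proof}
By continuity we may assume $f>0$. For $x,x'>0$, let
\[
  \Delta(x,x'):=x^p-x'^p-px'^{p-1}(x-x')
  =p(p-1)\int_0^1\frac{(1-t)(x-x')^2}{(x'+t(x-x'))^{2-p}}\,dt.
\]
The function $(\alpha,\gamma)\mapsto\alpha^2/\gamma$ is convex and is
nonincreasing in $\gamma>0$. The denominator of the integrand is concave
in $(x,x')$. Hence $\Delta$ is jointly convex.

Put $H_j=\E(f^{(j)})^p$. Let $j\leq K-2$, let $T$ be a random $j$-subset
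of $Y$, and let $y,y'$ be distinct random points of $Y\setminus T$. Put
$x=f^{(j+1)}(T\cup\{y\})$, and let $x'$ be the mean of
$f^{(j+1)}(T\cup\{y'\})$ given $T$ and $y$. Jensen's inequality in $y'$
gives
\[
  H_{j+2}-H_{j+1}
  =\E\,\Delta\bigl(f^{(j+2)}(T\cup\{y,y'\}),f^{(j+1)}(T\cup\{y'\})\bigr)
  \geq\E\,\Delta(x,x').
\]
The number $f^{(j)}(T)$ lies between $x$ and $x'$, and $\Delta(x,\cdot)$
is convex with its minimum at $x$. Therefore
\[
  \E\,\Delta(x,x')\geq\E\,\Delta\bigl(x,f^{(j)}(T)\bigr)=H_{j+1}-H_j.
\]
Thus $H_0,\ldots,H_K$ is a convex sequence, which proves the lemma.
\end{proof}

\subsection{A majorant for the degree sequence}

Define
\[
  \rho:=\frac rK,\qquad z:=1-\rho,\qquad
  \zeta:=\frac{k-r}K=z+\frac1K,\qquad
  \tau:=\frac{k-r}{N-r+1},\qquad
  \beta:=\frac r{N-r+1}=\frac{\rho\tau}\zeta.
\]
Then $0<\zeta\leq1$. Since $N-r+1\geq2sK+k-r$,
\begin{equation}\label{eq:tau}
  \tau\leq\frac\zeta{2s+\zeta}.
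\end{equation}
Also $\binom{N-r}{K-r}=\tau P$. Thus Lemma~\ref{lem:degrees} shows that
\[
  v:=s\tau\quad\text{and}\quad\lambda:=L/P\qquad\text{satisfy}\qquad
  v\leq\lambda.
\]

Let $f_1,\ldots,f_s$ be any functions on $\binom YK$ with
$0\leq f_i\leq\ind_{\cM_i}$. Put
\[
  m_i:=\E f_i,\qquad M:=\sum_{i=1}^sm_i,\qquad
  V:=\tau\sum_{i=1}^sf_i,\qquad w:=\E V=\tau M.
\]
Note that $0\leq V\leq v$.

Next consider the function
$U_0(B)=\tau\bigl(\ind_{\cG}(B)+d_{\cH}(B)/(k-r)\bigr)$. It takes values
in $[0,1]$, because $d_{\cH}(B)\leq N-K$. Double counting gives
$d_{\cH}(R)+d_{\cG}(R)=P\,U_0^{(r)}(R)$ for $R\in\binom Yr$. By
Lemma~\ref{lem:shadow},
\[
  \E U_0\leq\tau a\left(1+\frac{Ks-1}{k-r}\right)
  =\frac{\tau a(s+z)}\zeta=:u,
\]
and $u<1$ by \eqref{eq:tau}. We fix a function $U$ with
$U_0\leq U\leq1$ and $\E U=u$.

For a function $g$ on $[-v,1]$ with $g(0)=0$, define
\[
  \Lambda(g):=\E\,g\bigl((U-V)^{(r)}\bigr)
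  +\beta\,\E\,g\bigl(\ind_{\cG}^{(r-1)}\bigr)
  +\beta\sum_{i=1}^s\Bigl(\E\,g\bigl(1-f_i^{(r-1)}\bigr)-g(1)\Bigr).
\]

\begin{lemma}\label{lem:majorant}
Suppose that $(\lambda+x)^p\leq\lambda^p+g(x)$ on $[-v,1]$, with
equality at $x=0$ and $x=1$. Then
\[
  \ell_{r,p}(\cF)-\ell_{r,p}(\cB)\leq P^p\binom Nr\Lambda(g).
\]
Moreover,
\begin{equation}\label{eq:linear}
  \Lambda(x)=\frac\tau\zeta
  \left((s+1)a-\Bigl(1+\frac1K\Bigr)M\right).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:degrees}, $d_{\cF}(R)\leq P(\lambda+x_R)$, where
\[
  x_R=\begin{cases}
    1,&|R\cap X|\geq2,\\
    1-f_i^{(r-1)}(R\cap Y),&R\cap X=\{i\},\ i\in[s],\\
    \ind_{\cG}^{(r-1)}(R\cap Y),&R\cap X=\{s+1\},\\
    (U-V)^{(r)}(R),&R\subseteq Y.
  \end{cases}
\]
All these numbers lie in $[-v,1]$. The degree of $R$ in $\cB$ is
$P(\lambda+1)$ in the first two cases and $P\lambda$ in the last two.
Summing over $R$ and using $\binom N{r-1}=\beta\binom Nr$ gives the
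inequality. Finally,
\[
  \Lambda(x)=(u+\beta a)-(w+\beta M),
\]
and \eqref{eq:linear} follows from $z+\rho=1$ and $\zeta+\rho=1+1/K$.
\end{proof}

\section{First application: exponents \texorpdfstring{$p\geq2$}{p >= 2}}
\label{sec:large}

In this section $q=2s+1$. We choose the functions $f_i$ so that they
just balance the extra sets, and so that no $m_i$ is close to $1$.

\begin{lemma}\label{lem:thin}
The functions $f_i$ can be chosen so that $M=(s+1)a$ and
$1-m_i\geq s/q$ for every $i\in[s]$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:hall} to $q$ pairwise disjoint blocks chosen
uniformly at random. Then
\[
  \E\ind_{\cM_i}=\frac{\E n_i}q\geq\frac{s+1}q\,\Prob(Z\geq s+1-i).
\]
Let $f_i$ be a multiple of $\ind_{\cM_i}$ whose mean is the right-hand
side. Then $m_i\leq(s+1)/q$. Since $Z\leq s$, we also have
$M=\frac{s+1}q\E Z=(s+1)a$.
\end{proof}

\begin{proposition}\label{prop:square}
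With this choice, $\Lambda(x^2)\leq0$.
\end{proposition}

\begin{proof}
We estimate the three parts of $\Lambda(x^2)$ by
Lemma~\ref{lem:variance}.

Since $(U-V)^2\leq U+vV$ and $\kappa_r\leq\rho$,
\[
  \E\bigl((U-V)^{(r)}\bigr)^2\leq(1-\kappa_r)(u-w)^2+\kappa_ru+\rho vw.
\]
Write $\kappa_r=\rho(1-\tau_0)$, where $\tau_0=(K-r)/(N-r)$. By
\eqref{eq:a}, $\tau_0\geq zK/N\geq za/s$. As $\rho u=\beta a(s+z)$, this
gives
\[
  \kappa_ru\leq\beta a\bigl(s+z(1-a)\bigr).
\]

Next, $1-\kappa_{r-1}\geq\zeta$. Hence a function $f$ with values in
$[0,1]$ and mean $\mu$ satisfies
\[
  \E\bigl(f^{(r-1)}\bigr)^2\leq\mu^2+(1-\zeta)\mu(1-\mu)
  =\mu-\zeta\mu(1-\mu).
\]
Apply this to $\ind_{\cG}$ and to each $1-f_i$, and add the estimates.
The terms $\beta(s+1)a$ and $-\beta M$ cancel. Using $\beta\zeta=\rho\tau$
and $1-m_i\geq s/q$, we obtain
\begin{equation}\label{eq:square}
  \Lambda(x^2)\leq(1-\kappa_r)(u-w)^2-\frac{\beta a(1-a)}K
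  -\rho\tau M\Bigl(\frac sq-s\tau\Bigr).
\end{equation}
By \eqref{eq:tau} and the definitions of $u$ and $w$,
\[
  \frac sq-s\tau\geq\frac{2s^2(1-\zeta)}{q(2s+\zeta)}\geq0,
  \qquad
  u-w=\frac{\tau a}\zeta\Bigl(s(1-\zeta)-\frac1K\Bigr).
\]

If $r=1$, then $\zeta=1$ and $\beta=\tau/K$. Thus
$(u-w)^2=\tau^2a^2/K^2\leq\beta a(1-a)/K$, and \eqref{eq:square} is
nonpositive.

If $r\geq2$, then $1/K\leq1-\zeta\leq\rho$, so
$0\leq u-w\leq\tau as(1-\zeta)/\zeta$. Also
$1-\kappa_r=zN/(N-r)\leq2\zeta$. Using \eqref{eq:tau} and
$a\leq(s+1)/q$, we get
\[
  (1-\kappa_r)(u-w)^2
  \leq2\tau as^2(1-\zeta)\cdot\frac\tau\zeta\cdot a\cdot(1-\zeta)
  \leq\rho\tau M\cdot\frac{2s^2(1-\zeta)}{q(2s+\zeta)}.
\]
Again \eqref{eq:square} is nonpositive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large-p}]
By Remark~\ref{rem:reduction}, we may assume that $\cF$ is shifted and
$a>0$. We use the Hermite majorant, as in \cite[Lemma~2.5]{CLZ}. By
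Taylor's formula, for $x\geq-\lambda$,
\[
  (\lambda+x)^p=\lambda^p+p\lambda^{p-1}x+\Gamma(x)x^2,\qquad
  \Gamma(x)=p(p-1)\int_0^1(1-t)(\lambda+tx)^{p-2}\,dt.
\]
For $p\geq2$, the function $\Gamma$ is nonnegative and nondecreasing.
Hence Lemma~\ref{lem:majorant} applies to
$g(x)=p\lambda^{p-1}x+\Gamma(1)x^2$. With the choice of
Lemma~\ref{lem:thin}, we have $\Lambda(x)<0$ by \eqref{eq:linear} and
$\Lambda(x^2)\leq0$ by Proposition~\ref{prop:square}. Therefore
$\ell_{r,p}(\cF)<\ell_{r,p}(\cB)$.
\end{proof}

\section{Second application: exponents \texorpdfstring{$1<p<2$}{1 < p < 2}}
\label{sec:small}

The case $k=2$ of Theorem~\ref{thm:small-p} is contained in
\cite[Theorem~1.5]{CLZ}, so let $K\geq2$. By
Remark~\ref{rem:reduction}, assume that $\cF$ is shifted and $a>0$. Put
$q=2s+1$ under hypothesis (i) and $q=2s+2$ under hypothesis (ii). In
both cases
\begin{equation}\label{eq:q}
  N\geq qK,\qquad a\leq\frac sq,\qquad\frac{s+1}q<\frac8{15}.
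\end{equation}
In this section $f_i=\ind_{\cM_i}$. Lemma~\ref{lem:hall} gives $M>0$,
and we write
\[
  b:=\frac{(s+1)a}M,\qquad\sigma:=1-b,\qquad\delta:=\frac1{6K}.
\]

\subsection{A surplus of missing sets}

Frankl's argument gives $b\leq1$. We need a constant saving.

\begin{lemma}\label{lem:surplus}
We have $b\leq\frac67+\delta$ and $a/M\leq\sigma$.
\end{lemma}

\begin{proof}
Choose pairwise disjoint blocks $B_1,\ldots,B_q$ uniformly at random. By
Lemma~\ref{lem:hall},
\[
  M\geq\frac1q\,\E\,Z(q-Z)=(q-1)\,\Prob(B_1\in\cG,\ B_2\notin\cG).
\]
Fix $B_1\in\cG$. The members of $\cG$ disjoint from $B_1$ have matching
number at most $s-1$, and they lie in a set of $N-K\geq(q-1)K$ points.
Put $y=(s-1)/(q-2)<1/2$. Theorem~\ref{thm:frankl} gives
\[
  \Prob(B_2\notin\cG\mid B_1)\geq
  \frac{\binom{N-K-s+1}K}{\binom{N-K}K}
  \geq\Bigl(1-\frac yK\Bigr)^K\geq e^{-y-\delta}.
\]
(For $s=1$ this is trivial.) The last step uses
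\[
  -K\ln\Bigl(1-\frac yK\Bigr)\leq y+\frac{y^2}{2(K-y)}\leq y+\delta.
\]

If $q=2s+2$, then $y=\frac12-\frac1{2s}$, and so
$(q-1)e^{-y}\geq(2s+2)e^{-1/2}$. If $q=2s+1$, then
$y\leq\frac12-\frac1{4s}$, and so
$(q-1)e^{-y}\geq(2s+\frac12)e^{-1/2}$. Both bounds are at least
$\frac76(s+1)$, the second because $s\geq19$. As $\delta\leq1/12$, we
conclude that
\[
  b\leq\tfrac67e^\delta\leq\tfrac67+\delta.
\]

The inequality $a/M\leq\sigma$ is equivalent to $M\geq(s+2)a$. For
$q=2s+2$, this follows from $Z(q-Z)\geq(s+2)Z$. For $s\geq19$, it follows
from $b\leq\frac67+\frac1{12}<\frac{20}{21}\leq\frac{s+1}{s+2}$.
\end{proof}

\subsection{Transfer to degree powers}

\begin{proof}[Proof of Theorem~\ref{thm:small-p}]
Put $\varepsilon=p-1\in(0,1)$ and
\[
  A:=p\lambda^{p-1},\qquad
  \psi(x):=(\lambda+x)^p-\lambda^p-Ax,\qquad
  \gamma:=\frac{\psi(-v)}v.
\]
By Lemma~\ref{lem:majorant}, it suffices to prove that
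$\Lambda(Ax+\psi)<0$.

The function $\psi$ is convex and has its minimum $0$ at $x=0$. Thus
$\psi(x)\leq\psi(1)x$ on $[0,1]$ and $\psi(-x)\leq\gamma x$ on $[0,v]$.
It follows that $\psi(U-V)\leq\psi(1)U+\gamma V$. Applying
Lemma~\ref{lem:entropy} to $\lambda+U-V\geq0$, we find
\[
  \Lambda(\psi)\leq z\psi(u-w)+\rho\psi(1)u+\rho\gamma w
  +\beta\psi(1)(a-M).
\]
Here $\rho u=\beta a(s+z)$, and Lemma~\ref{lem:surplus} gives
\[
  M-(s+1+z)a=\sigma M-za\geq\rho\sigma M.
\]
Combining these facts with \eqref{eq:linear}, we obtain
\begin{equation}\label{eq:target}
  \frac\zeta w\,\Lambda(Ax+\psi)\leq
  -A\Bigl(\sigma+\frac1K\Bigr)-\rho^2\sigma\psi(1)
  +\rho\zeta\gamma+\frac{z\zeta}w\,\psi(u-w).
\end{equation}

Put $A'=Av/\lambda\leq A$. We claim that
\begin{equation}\label{eq:psi}
  \gamma\leq\frac{A'}2,\qquad
  \psi(x)\leq\frac{\varepsilon A'x^2}{2v}\quad(x\geq0),\qquad
  \psi(1)\geq\frac{\varepsilon A'}{\zeta+2/3}.
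\end{equation}
For the first bound, integrate
$A-p(\lambda-t)^{\varepsilon}\leq At/\lambda$ over $0\leq t\leq v$. The
second holds because $\psi''$ is decreasing and
$\psi''(0)=\varepsilon A/\lambda$. For the third, $\psi''$ is convex, so
Jensen's inequality gives
\[
  \psi(1)=\int_0^1(1-t)\psi''(t)\,dt\geq\frac12\psi''(1/3)
  \geq\frac{\varepsilon A}{2(\lambda+1/3)}
  \geq\frac{\varepsilon A'}{2(v+1/3)},
\]
and $v\leq\zeta/2$ by \eqref{eq:tau}. We shall also use
\begin{equation}\label{eq:ratio}
  \frac{\zeta u}w=\frac{(s+z)a}M=b-\frac{\rho a}M\in[\,b-\rho\sigma,\ b\,].
\end{equation}

\medskip
\noindent\textbf{Case 1: $u\leq w$.}
Here $\psi(u-w)\leq\gamma(w-u)$. By \eqref{eq:ratio}, the last two terms
of \eqref{eq:target} add up to at most
\[
  \gamma\bigl(\zeta-z(b-\rho\sigma)\bigr)
  =\gamma\Bigl(\frac1K+(1-\rho^2)\sigma\Bigr)
  \leq\frac A2\Bigl(\sigma+\frac1K\Bigr).
\]
So \eqref{eq:target} is negative.

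\medskip
\noindent\textbf{Case 2: $u>w$.}
By \eqref{eq:ratio} we have $\zeta<b$. Together with \eqref{eq:q}, it
also gives
\[
  \frac{u-w}w\leq\frac{b-\zeta}\zeta,\qquad
  \frac{u-w}v\leq\frac uv\cdot\frac{b-\zeta}b
  \leq\frac8{15\zeta}\cdot\frac{b-\zeta}b.
\]
By \eqref{eq:psi} and $z\leq\zeta$, the last term of \eqref{eq:target} is
therefore at most $\frac4{15}\varepsilon A'(b-\zeta)^2/b$.

Put $\xi=1-\zeta=\rho-1/K\in[0,1]$. Then $\rho\geq\xi$ and
$\rho\zeta/2\leq\xi(1-\xi)/2+3\delta$, while $1/K=6\delta$. Hence the
right-hand side of \eqref{eq:target} is at most $-A'W(\varepsilon)$,
where
\[
  W(\varepsilon):=\sigma+3\delta-\frac{\xi(1-\xi)}2
  +\varepsilon\left(\frac{\sigma\xi^2}{5/3-\xi}
  -\frac4{15}\cdot\frac{(b-\zeta)^2}b\right).
\]
This expression is affine in $\varepsilon$, so it is enough to check
that $W(0)$ and $W(1)$ are positive. Since $\sigma\geq\frac17-\delta$, we
have $W(0)\geq\frac17-\frac18>0$.

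For $W(1)$, note that the function $t\mapsto(t-\zeta)_+^2/t$ is
nondecreasing with slope at most $1$. As $b\leq\frac67+\delta$,
\[
  \frac{(b-\zeta)^2}b\leq\frac76\Bigl(\xi-\frac17\Bigr)^2+\delta.
\]
Moreover,
\[
  \frac{5\xi}4-\frac5{12}\leq\frac{\xi^2}{5/3-\xi}\leq\frac32,
\]
where the first inequality rearranges to
$(\frac32\xi-\frac56)^2\geq0$. Consequently
\begin{align*}
  W(1)&\geq\frac17\Bigl(\frac7{12}+\frac{5\xi}4\Bigr)
  -\frac{\xi(1-\xi)}2-\frac{14}{45}\Bigl(\xi-\frac17\Bigr)^2
  +\Bigl(3-\frac52-\frac4{15}\Bigr)\delta\\
  &\geq\frac{238\xi^2-293\xi+97}{1260}.
\end{align*}
This is positive because $293^2<4\cdot238\cdot97$, and the proof is
complete.
\end{proof}

\section{Third application: arbitrary convex functions}
\label{sec:convex}

The main step is a weighted form of Frankl's inequality for nested
families. For a function $\omega$ on blocks and a family $\mathcal A$ of
blocks, write $\omega(\mathcal A)=\sum_{B\in\mathcal A}\omega(B)$. The
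integer $Q$ in Theorem~\ref{thm:convex} satisfies $Q\geq2s+1+2s\zeta$,
and the hypothesis on $n$ says that $N\geq QK$.

\begin{lemma}\label{lem:weighted}
Suppose that $N\geq QK$. Let $\omega$ be a positive function on
$\binom YK$ such that $\omega(B)\leq(1+\zeta)\omega(B')$ whenever
$|B\cap B'|=K-1$. Then
\[
  (s+1)\,\omega(\cG)\leq\sum_{i=1}^s\omega(\cM_i).
\]
\end{lemma}

\begin{proof}
Choose pairwise disjoint $Q$-sets $Y_1,\ldots,Y_K\subseteq Y$ uniformly
at random. Every block has the same probability of being a transversal
of these sets. It therefore suffices to fix $Y_1,\ldots,Y_K$ and prove
the inequality with all sums restricted to transversals.

Let $\pi$ be the probability distribution on $Y_1\times\cdots\times Y_K$
proportional to $\omega$. Given the first $j-1$ coordinates, the
conditional probabilities of any two points of $Y_j$ differ by a factor
of at most $1+\zeta$. Each is thus at most
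\[
  \frac{1+\zeta}{Q+\zeta}\leq\frac1{2s+1}.
\]

We construct $q=2s+1$ pairwise disjoint random transversals, each with
distribution $\pi$, one coordinate at a time. Suppose that their first
$j-1$ coordinates have been chosen. The $q$ conditional distributions of
the next coordinate are the rows of a nonnegative $q\times Q$ matrix
with row sums $1$ and column sums at most $1$. By the Birkhoff--von
Neumann theorem, this matrix is a convex combination of matrices of
injections $[q]\to Y_j$. Choose an injection according to this
combination, and use it to extend the $q$ partial transversals.

For the resulting blocks, Lemma~\ref{lem:hall} gives
$(s+1)Z\leq\sum_in_i$. Taking expectations yields
$(s+1)\pi(\cG)\leq\sum_i\pi(\cM_i)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
By Lemma~\ref{lem:shift}, we may assume that $\cF$ is shifted. On
$[0,D]$ we have
\[
  \varphi(x)\leq\varphi(L)+\frac{\varphi(D)-\varphi(L)}{D-L}\,(x-L)_+,
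\]
with equality at $L$ and $D$. The coefficient is nonnegative, so it
suffices to treat $\varphi(x)=(x-L)_+$.

Let $\mathcal R$ be the family of sets $R\in\binom Yr$ with
$d_{\cF}(R)>L$. For $A\subseteq Y$, let $c(A)$ count the members of
$\mathcal R$ contained in $A$. For a block $B$, put
\[
  \omega(B):=\binom K{r-1}+c(B).
\]
By Lemma~\ref{lem:degrees},
\begin{equation}\label{eq:hinge}
  \sum_R\bigl(d_{\cF}(R)-L\bigr)_+-\sum_R\bigl(d_{\cB}(R)-L\bigr)_+
  \leq\sum_{E\in\cH}c(E)+\omega(\cG)-\sum_{i=1}^s\omega(\cM_i).
\end{equation}
Here the term $\binom K{r-1}$ in $\omega$ accounts for the $r$-sets that
meet $X$ once, and $c$ accounts for those in $\mathcal R$.

By Lemma~\ref{lem:shadow}, every subfamily $\cH'\subseteq\cH$ satisfies
$|\cH'|\leq s|\partial\cH'|$. Hall's theorem therefore assigns to each
$E\in\cH$ a block $B\subseteq E$, necessarily in $\cG$, so that no block
is used more than $s$ times. Exactly $\binom K{r-1}$ of the $r$-subsets
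of $E$ are not contained in $B$, so $c(E)\leq\omega(B)$. Hence
\[
  \sum_{E\in\cH}c(E)\leq s\,\omega(\cG).
\]

Finally, if $|B\cap B'|=K-1$, then
\[
  \omega(B)-\omega(B')\leq\binom{K-1}{r-1}=\zeta\binom K{r-1}
  \leq\zeta\,\omega(B').
\]
Lemma~\ref{lem:weighted} now shows that the right-hand side of
\eqref{eq:hinge} is nonpositive. The last assertion of the theorem
follows from $Q\leq4s+1$.
\end{proof}

\section{Further work}\label{sec:further}

The cases in Remark~\ref{rem:gap} cannot all be reached by sharpening
Lemma~\ref{lem:surplus}. For instance, if $s=1$, $N=3K$ and
$\cG_1=\cG_2$ is a full star, then $b=1$. In this example $\cH$ is
empty, so Lemma~\ref{lem:shadow} is far from tight. A complete proof
should therefore improve Lemmas~\ref{lem:shadow} and \ref{lem:hall}
jointly. We expect the following stronger statement, whose range is best
possible for $k=2$ and for $s=1$ by Remark~\ref{rem:sharp}.

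\begin{conjecture}
Inequality \eqref{eq:convex} holds for every nondecreasing convex
function and every $1\leq r\leq k-1$ whenever $\nu(\cF)\leq s$ and
$n\geq(2s+1)k-s$.
\end{conjecture}

For $p=1$ and $s$ large in terms of $k$, the family $\cB_S$ remains
optimal down to $n=(k+1)s$ \cite{CaoLiuZhang}. Remark~\ref{rem:sharp}
shows that this does not extend to all convex functions. It would be
interesting to decide whether it extends to all powers, and more
generally whether the maximum of $\ell_{r,p}$ is attained, for every
$n\geq k(s+1)$, by $\cB_S$ or by $\binom{[k(s+1)-1]}k$.

\end{document}
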